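\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Totaro's klt varieties of small volume as double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Q{\text{\bf Q}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\glct}{glct}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

We give a short proof of Totaro's main results on klt varieties of small volume \cite[Theorems 2.1, 3.1, 6.1, and 7.1]{Totaro}. In each dimension $n\geq 2$, he found a klt variety with ample canonical class and a klt Fano variety, both of volume less than $1/2^{2^n}$. He also proved that the Fano variety is exceptional, by determining its global log canonical threshold. We prove all of these statements, with the exact volumes and the exact threshold (Theorems \ref{klt} and \ref{glct}). One argument covers both signs of the canonical class and both parities of $n$.

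In a fixed dimension, the volume is bounded away from zero for klt varieties with ample canonical class, by Hacon, M\textsuperscript{c}Kernan, and Xu \cite[Theorem 1.3]{HMX}, and for exceptional Fano varieties, by Birkar \cite[Theorem 1.3]{Birkar}. Totaro's examples refine an earlier construction of Totaro and Wang \cite{TW}, and he conjectured that they attain the two minima. We do not address those conjectures.

The examples are weighted hypersurfaces which fail to be quasi-smooth at one point, and the hard part of \cite{Totaro} is to bound log canonical thresholds at that point. This is done in sections 4 to 7 of that paper. The tools are stack-theoretic weighted blow-ups, inversion of adjunction, comparisons among weighted multiplicities, a multiplicity bound of Johnson and Koll\'ar \cite[Proposition 11]{JK}, and an induction on the dimension of the singularity, with one more blow-up when $n$ is odd. We know of no other proof. The later work of Esser, Liu, and Wang \cite{ELW} and of Cuadros Valle and Lope Vicente \cite{CL} on related hypersurfaces follows the same method.

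None of these tools is needed here. The equation has the form $x_0^2+G=0$, and so the affine cone is a double cover of affine space. Away from the origin, the branch divisor $\{G=0\}$ has log canonical threshold at least $2/3$, whereas the double cover only requires the coefficient $1/2$. This shows that the variety is klt, and it leaves room to add a second divisor. Given a function on the cone, we add the divisor of its norm. The norm is a polynomial, and it is enough to know that the multiplicity of a polynomial is at most its degree. The resulting Lemma \ref{norm} replaces the whole analysis described above.

Several steps are taken from \cite{Totaro}: rescaling the variables to make the equation general, the choice of monomials that control the worst point, and the treatment of the divisor that computes the threshold, including splitting it off by convexity. They are proved again below. Studying thresholds through a finite map is also an old idea. It appears in Cheltsov's work on smooth hypersurfaces \cite{Cheltsov}, which builds on methods of Pukhlikov and was extended to quasi-smooth hypersurfaces by Sano and Tasin \cite{ST}. Galois covers and their branch divisors were used to produce K\"ahler-Einstein metrics in \cite{AGP,GK}, and we work on the punctured cone as Boyer, Galicki, and Koll\'ar do \cite{BGK}. The new point is that a crude estimate of this kind handles all points of Totaro's varieties at once, and is strong enough to give the exact threshold.

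\section{Background}

Sylvester's sequence $2,3,7,43,\ldots$ is given by $s_0=2$ and $s_{n+1}=s_n^2-s_n+1$. By induction, for $n\geq 1$,
$$s_n-1=s_0\cdots s_{n-1}\geq 2^{2^{n-1}},\qquad \sum_{i=0}^{n-1}\frac{1}{s_i}=1-\frac{1}{s_n-1},$$
and $s_n$ is congruent modulo 8 to 3 for odd $n$ and to 7 for even $n$.

We work over $\C$, and refer to \cite{KM} for klt and lc pairs. Let $X$ be klt. For an effective $\Q$-Cartier $\Q$-divisor $D$, put $\lct(X,D)=\sup\{c: (X,cD)\text{ is lc}\}$. When $X$ is Fano, its {\it global log canonical threshold} $\glct(X)$ is the infimum of $\lct(X,D)$ over all effective $D\sim_{\Q}-K_X$. If $(X,D)$ is klt for all such $D$, then $X$ is called {\it exceptional}. We use four standard facts.

\begin{enumerate}
\item[(a)] A convex combination of lc boundaries on a variety is lc. It is klt if a klt boundary occurs with positive weight. Subtracting an effective $\Q$-Cartier $\Q$-divisor from the boundary preserves the lc property. These hold because discrepancies are affine, nonincreasing functions of the boundary \cite[section 2.3]{KM}. In particular, $\glct(X)>1$ implies that $X$ is exceptional.
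\item[(b)] Let $\pi\colon Z'\to Z$ be a finite surjection of normal varieties, with $K_{Z'}+\Delta'=\pi^*(K_Z+\Delta)$. Then $(Z',\Delta')$ is lc (resp.\ klt) if and only if $(Z,\Delta)$ is \cite[Proposition 5.20]{KM}.
\item[(c)] If $Z$ is smooth and $\Delta\geq 0$ has multiplicity at most 1 at all points, then $(Z,\Delta)$ is lc \cite[Lemma 8.10]{Kollar}.
\item[(d)] The divisor $\{y_1^{m_1}+\cdots+y_n^{m_n}=0\}$ in $A^n$ has log canonical threshold $\min(1,\sum 1/m_i)$ at the origin \cite[Example 8.15]{Kollar}.
\end{enumerate}

We also need a well-known form of Bertini's theorem (compare \cite[Theorem 4.8]{Kollar}).

\begin{lemma}
\label{bertini}
Let $M_1,\ldots,M_N$ be nonzero regular functions on a smooth variety $U$, and let $\theta_1,\ldots,\theta_N\geq 0$ be rational numbers with sum $\lambda\leq 1$. If $(U,\sum\theta_i\dv M_i)$ is lc, then so is $(U,\lambda\dv(\sum t_iM_i))$ for general $t\in\C^N$.
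\end{lemma}

\begin{proof}
On a log resolution $W\to U$ of the ideal $(M_1,\ldots,M_N)$, that ideal becomes $O_W(-Z)$ for some divisor $Z$. The pullback of each $\dv M_i$ is at least $Z$. So the hypothesis implies that $\lambda Z-K_{W/U}$ has coefficients at most 1. The pullback of $\dv(\sum t_iM_i)$ is $Z+L$, where $L$ is a general member of a basepoint-free linear system. By Bertini's theorem, $\lambda Z-K_{W/U}+\lambda L$ has simple normal crossing support and still has coefficients at most 1.
\end{proof}

Finally, we recall how to pass from a weighted hypersurface to its cone; see \cite[sections 5 and 6]{IF} for the terminology. The space $Y=\P(a_0,\ldots,a_{n+1})$ is {\it well-formed} if no prime divides $n+1$ of the weights. Its singular locus is then the locus where $\C^*$ has nontrivial stabilizers, a union of coordinate subspaces of codimension at least 2. A hypersurface $X=\{F=0\}$ of degree $d$ in such a space is {\it well-formed} if it meets that locus in codimension at least 2 in $X$.

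Assume this, and assume that $R=\C[x_0,\ldots,x_{n+1}]/(F)$ is a normal domain. Then $X$ is normal, $H^0(X,O_X(m))=R_m$, and the ample class $O_X(1)$ has volume $d/(a_0\cdots a_{n+1})$. Adjunction, applied where $X$ and $Y$ are both smooth, gives $K_X=O_X(d-\sum a_i)$. Let $C=\operatorname{Spec}R-0$ be the {\it punctured cone}. Every effective $\Q$-divisor $D\sim_{\Q}O_X(1)$ is $1/m$ times the zero divisor of some nonzero $f\in R_m$ with $m>0$. For $c\geq 0$, we have
\begin{equation}
\label{cone}
(X,cD)\text{ is lc (resp.\ klt)}\iff \Big(C,\frac{c}{m}\dv f\Big)\text{ is lc (resp.\ klt)}.
\end{equation}
Indeed, let $S_i=C\cap\{x_i=1\}$. The action map $\C^*\times S_i\to C\cap\{x_i\neq 0\}$ is finite \'etale. The finite map $S_i\to X\cap\{x_i\neq 0\}$ is \'etale in codimension 1, by well-formedness. So (\ref{cone}) follows from (b).

\section{Klt varieties with ample canonical class and klt Fano varieties}

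The next statement is \cite[Theorem 2.1]{Totaro} for $\epsilon=1$ and \cite[Theorem 3.1]{Totaro} for $\epsilon=-1$.

\begin{theorem}
\label{klt}
Fix $n\geq 2$ and $\epsilon=\pm 1$. Write $s=s_n$, and put $k=1$ for $n$ even and $k=2$ for $n$ odd. Define
\begin{gather*}
a_{n+1}=\frac{s(s+1)-2k(s-1)}{4},\qquad a_n=(s-2)a_{n+1}+\epsilon(s-1),\\
r=\epsilon+a_n+a_{n+1},\qquad d=(s-1)r,\qquad a_i=d/s_i\quad(0\leq i<n).
\end{gather*}
Then equation (\ref{equation}) below defines a well-formed klt hypersurface $X$ of degree $d$ in $\P(a_0,\ldots,a_{n+1})$, and $\epsilon K_X=O_X(1)$. The volume of $\epsilon K_X$ equals
$$\frac{1}{(s-1)^{n-2}r^{n-1}a_na_{n+1}}.$$
This number is less than $1/2^{2^n}$, and it is asymptotic to $2^{2n+2}/s_n^{4n}$ as $n\to\infty$.
\end{theorem}

Totaro's equations can be written together as
\begin{equation}
\label{equation}
F:=x_0^2+G=0,\qquad G=\sum_{i=1}^{n-1}x_i^{s_i}+x_n^sx_{n+1}+x_1\cdots x_{n-1}x_n^kx_{n+1}^b,
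\end{equation}
where $b=(s^2-1)/2-k(s-2)+2\epsilon$. Since $s$ is odd and at least 7, $b$ is an integer with $b\geq (s-1)(s-3)/2>0$.

For $n=2$ and $\epsilon=1$, we get $X_{438}\subset\P(219,146,61,11)$, of volume $1/48983$, which Totaro identified with a surface of Alexeev and Liu \cite{AL}. For $n=2$ and $\epsilon=-1$, we get $X_{354}\subset\P(177,118,49,11)$, of volume $1/31801$.

Let $V=A^{n+1}-0$, with coordinates $x_1,\ldots,x_{n+1}$, and let $B=\dv G$ on $V$. The following lemma takes the place of the Newton polyhedron criterion of Ishii and Prokhorov \cite[Proposition 2.9]{IP} used in \cite{Totaro}. It will serve again in the proof of exceptionality.

\begin{lemma}
\label{branch}
The pair $(V,\lambda B)$ is lc, where $\lambda=1$ if $k=1$ and $\lambda=2/3$ if $k=2$.
\end{lemma}

\begin{proof}
Call the monomials of $G$, in the order written, $M_1,\ldots,M_{n+1}$. Their matrix of exponents has determinant $s_1\cdots s_{n-1}(sb-k)\neq 0$, and so they define a surjection from $(\C^*)^{n+1}$ to itself. Thus every sum $\sum t_iM_i$ with all $t_i\neq 0$ is obtained from $G$ by rescaling the variables, and we may replace $G$ by a general such sum.

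Write $H_i=\dv x_i$, and apply Lemma \ref{bertini} on each open set $\{x_i\neq 0\}$ of $V$. For $i\leq n$, use the boundary $\lambda\dv M_i$, which on that set is zero or $\lambda H_{n+1}$. For $i=n+1$, use
\begin{align*}
\dv M_{n+1}&=H_1+\cdots+H_n&&\text{if $k=1$,}\\
\tfrac16\dv M_1+\tfrac12\dv M_{n+1}&=H_1+\tfrac12(H_2+\cdots+H_{n-1})+H_n&&\text{if $k=2$.}
\end{align*}
In each case the $\theta_j$ add up to $\lambda$. Each boundary is a sum of coordinate hyperplanes with coefficients at most 1, hence lc.
\end{proof}

\begin{proof}
(Theorem \ref{klt})
The value of $s$ modulo 8 gives that $4a_{n+1}\equiv 4\pmod 8$. So $a_{n+1}$ is an odd integer, and all the $a_i$ are integers. We have $4a_{n+1}\geq s^2-3s+4$, with $s\geq 7$ if $k=1$ and $s\geq 43$ if $k=2$. Therefore
\begin{equation}
\label{sizes}
a_{n+1}>s\qquad\text{and}\qquad a_n>(s-3)a_{n+1}\geq 4ka_{n+1}.
\end{equation}
Also, $d-\sum_{i<n}a_i=d/(s-1)=r$, which means that $d-\sum_{i=0}^{n+1}a_i=\epsilon$.

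Each $x_i^{s_i}$ with $i<n$ has degree $d$. For the two remaining monomials of $F$, substitute $r=(s-1)a_{n+1}+\epsilon s$ to get $d=sa_n+a_{n+1}$ and
\begin{align*}
d-(a_1+\cdots+a_{n-1})-ka_n&=\frac{s+1}{2}\,r-ka_n\\
&=\Big(\frac{s^2-1}{2}-k(s-2)\Big)a_{n+1}+\epsilon\Big(\frac{s(s+1)}{2}-k(s-1)\Big)\\
&=ba_{n+1}.
\end{align*}
So $F$ is homogeneous of degree $d$.

Suppose that a prime $p$ divides $a_i$ for all $i\neq j$. Then $p$ divides $d=2a_0=3a_1$, and so $a_j\equiv-\epsilon\pmod p$. It follows that $p$ divides the exponent of $x_j$ in every monomial of $F$. For $j\neq 0,n$, one of those exponents is 1. For $j=n$, they include the coprime numbers $s$ and $k$. For $j=0$, we get $p=2$, although $a_{n+1}$ is odd. So no such prime exists, and the ambient space is well-formed. The monomials $x_0^2$, $x_1^3$, and $x_n^sx_{n+1}$ involve disjoint sets of variables, and so $F$ remains nonzero when any two variables are set to zero. Hence $X$ is well-formed.

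Since $\lambda>1/2$, Lemma \ref{branch} shows that $G$ has no repeated factor. The affine hypersurface $x_0^2+G=0$ is therefore integral and smooth in codimension 1, hence normal. Forgetting $x_0$ defines a double cover $\pi\colon C\to V$ branched along $B$, and so
\begin{equation}
\label{hurwitz}
K_C=\pi^*(K_V+\tfrac12B).
\end{equation}
The pair $(V,\frac12B)$ is klt by (a), because $V$ is smooth and $(V,\lambda B)$ is lc. So $C$ is klt by (b), and $X$ is klt by (\ref{cone}).

Adjunction now gives $K_X=O_X(\epsilon)$. Since $a_0\cdots a_{n-1}=d^n/(s-1)$, the volume $d/(a_0\cdots a_{n+1})$ has the stated value. By (\ref{sizes}), it is less than $1/s^2<1/2^{2^n}$. Finally, up to factors $1+O(1/s)$, the numbers $s-1$, $a_{n+1}$, $a_n$, $r$ are $s$, $s^2/4$, $s^3/4$, $s^3/4$. That gives the asymptotic formula, as $n/s_n\to 0$.
\end{proof}

\section{Estimating the log canonical threshold in terms of the branch divisor}

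We keep the notation of the previous section. Note that $a_i>a_n$ for $i<n$, since $s_ia_i=d>sa_n$. Thus $a_n$ is the smallest weight other than $a_{n+1}$. The main estimate says that a divisor with no component in $\{x_{n+1}=0\}$ has threshold at least a fixed multiple of $a_n$.

\begin{lemma}
\label{norm}
Let $f\in R_m$ with $m>0$. Suppose that $f$ does not vanish identically on any component of $C\cap\{x_{n+1}=0\}$. Then
$$\lct\Big(C,\frac1m\dv f\Big)\geq\Big(1-\frac{1}{2\lambda}\Big)\frac{a_n}{2}=\frac{a_n}{4k}.$$
\end{lemma}

\begin{proof}
Write $f=u+x_0v$ with $u,v\in\C[x_1,\ldots,x_{n+1}]$. Its conjugate under the covering involution is $\bar f=u-x_0v$, and its norm
$$h=f\bar f=u^2+Gv^2$$
is a weighted homogeneous polynomial of degree $2m$ in $x_1,\ldots,x_{n+1}$. The involution preserves $C\cap\{x_{n+1}=0\}$, and so $\bar f$ satisfies the same hypothesis as $f$. Hence $h(x_1,\ldots,x_n,0)\neq 0$.

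For any $z\in\C$, consider the polynomial $h(x_1,\ldots,x_n,z)$. Its terms have weighted degree at most $2m$, and its part of weighted degree $2m$ is $h(x_1,\ldots,x_n,0)$. So it is nonzero, of ordinary degree at most $2m/a_n$. Restricting to a hyperplane cannot lower the multiplicity at a point, and the hyperplanes $x_{n+1}=z$ cover $V$. Therefore $h$ has multiplicity at most $2m/a_n$ everywhere, and $(V,\frac{a_n}{2m}\dv h)$ is lc by (c).

Take the convex combination of this pair and the lc pair $(V,\lambda B)$, giving weight $1/(2\lambda)$ to the latter. We find that
$$\Big(V,\ \frac12B+\frac cm\dv h\Big)\text{ is lc,}\qquad\text{where }c=\Big(1-\frac1{2\lambda}\Big)\frac{a_n}{2}.$$
By (\ref{hurwitz}) and (b), the pair $(C,\frac cm(\dv f+\dv\bar f))$ is lc. By (a), we can drop $\dv\bar f$.
\end{proof}

\section{Exceptionality of the klt Fano example in all dimensions}

It remains to compare Lemma \ref{norm} with the threshold of the single divisor $\{x_{n+1}=0\}$. The outcome is \cite[Theorems 6.1 and 7.1]{Totaro}.

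\begin{theorem}
\label{glct}
Let $n\geq 2$, and let $X$ be the klt Fano $n$-fold of Theorem \ref{klt}, with $\epsilon=-1$. Then
$$\glct(X)=\sigma:=\frac{s_n-2}{s_n-1}\,a_{n+1}.$$
This number is asymptotic to $s_n^2/4$ and is greater than 1, and so $X$ is exceptional.
\end{theorem}

For example, in dimension 2 we have $\sigma=55/6$, while the bound in Lemma \ref{norm} is $49/4$. In dimension 3, these two numbers are about $420.7$ and $2203.6$.

\begin{proof}
(Theorem \ref{glct})
Write $F=\Phi+x_{n+1}\Psi$, where
$$\Phi=x_0^2+x_1^3+\cdots+x_{n-1}^{s_{n-1}},\qquad \Psi=x_n^s+x_1\cdots x_{n-1}x_n^kx_{n+1}^{b-1}.$$
The polynomial $x_0^2-\Phi$ has degree 3 in $x_1$, and so it is not a square. Hence $\Phi$ is irreducible, and $R/(x_{n+1})=\C[x_0,\ldots,x_n]/(\Phi)$ is a domain. Thus $E=\dv x_{n+1}$ is a prime divisor on $C$.

We first compute the threshold of $E$. At a point of $E$ where $x_i\neq 0$ for some $i<n$, we have $\partial F/\partial x_i=s_ix_i^{s_i-1}\neq 0$, and so $C$ and $E$ are both smooth. The other points of $E$ are $(0,\ldots,0,y,0)$ with $y\neq 0$. There $\partial F/\partial x_{n+1}=\Psi=y^s\neq 0$. So $x_0,\ldots,x_{n-1},x_n-y$ are local coordinates on $C$, and $x_{n+1}=-\Phi/\Psi$ is a unit times $\Phi$. By (d), we get $\lct(C,E)=\sum_{i<n}1/s_i=(s-2)/(s-1)$. That is,
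\begin{equation}
\label{special}
\lct\Big(C,\frac{1}{a_{n+1}}E\Big)=\sigma.
\end{equation}
By (\ref{cone}), this shows that $\glct(X)\leq\sigma$.

For the opposite inequality, let $f\in R_m$ be nonzero, with $m>0$. We must show that $(C,\frac{\sigma}{m}\dv f)$ is lc. Factor $f=x_{n+1}^jg$, where $g\in R$ is not divisible by $x_{n+1}$ and has degree $m'=m-ja_{n+1}$. If $m'=0$, then $g$ is constant, and we are done by (\ref{special}). If $m'>0$, then Lemma \ref{norm} applies to $g$, because the ideal $(x_{n+1})$ is prime. Together with (\ref{sizes}), it gives
$$\lct\Big(C,\frac{1}{m'}\dv g\Big)\geq\frac{a_n}{4k}>a_{n+1}>\sigma.$$
Therefore
$$\frac{\sigma}{m}\dv f=\frac{ja_{n+1}}{m}\Big(\frac{\sigma}{a_{n+1}}E\Big)+\frac{m'}{m}\Big(\frac{\sigma}{m'}\dv g\Big)$$
is a convex combination of two lc boundaries, and it is lc by (a). So $\glct(X)=\sigma$. The last sentence of the theorem holds because $a_{n+1}>s\geq 7$ and $a_{n+1}$ is asymptotic to $s^2/4$.
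\end{proof}

\begin{remark}
The sign $\epsilon$ played no role in this proof. So, for the variety with ample canonical class, the smallest threshold of an effective $\Q$-divisor $D\sim_{\Q}K_X$ is also $\sigma$.
\end{remark}

\begin{remark}
Esser, Liu, and Wang's well-formed Fano hypersurfaces with small minimal log discrepancy \cite[Theorems 4.1 and 4.2]{ELW} have $-K_X=O_X(1)$. Their equations have the form (\ref{equation}), with other exponents in place of $s$ and $b$, and the proof of Lemma \ref{branch} applies to them without change. For any nonzero $f$ of degree $m$, the norm has ordinary degree at most $2m/\min_i a_i$. So the last paragraph of the proof of Lemma \ref{norm} gives $\glct(X)\geq(\min_i a_i)/(4k)$. All of their weights are at least 13, and so we recover their theorem that these varieties are exceptional.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} V.~Alexeev and W.~Liu. Open surfaces of small volume. {\it Algebr.\ Geom.} {\bf 6} (2019), 312--327.

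\bibitem{AGP} C.~Arezzo, A.~Ghigi, and G.~P.~Pirola. Symmetries, quotients and K\"ahler-Einstein metrics. {\it J.\ Reine Angew.\ Math.} {\bf 591} (2006), 177--200.

\bibitem{Birkar} C.~Birkar. Anti-pluricanonical systems on Fano varieties. {\it Ann.\ of Math.} {\bf 190} (2019), 345--463.

\bibitem{BGK} C.~Boyer, K.~Galicki, and J.~Koll\'ar. Einstein metrics on spheres. {\it Ann.\ of Math.} {\bf 162} (2005), 557--580.

\bibitem{Cheltsov} I.~Cheltsov. Log canonical thresholds on hypersurfaces. {\it Sb.\ Math.} {\bf 192} (2001), 1241--1257.

\bibitem{CL} J.~Cuadros Valle and J.~Lope Vicente. Exceptional Fano 3-folds from rational curves. arXiv:2602.13487.

\bibitem{ELW} L.~Esser, J.~Liu, and C.~Wang. Exceptional Fano varieties with small minimal log discrepancy. arXiv:2406.03570.

\bibitem{GK} A.~Ghigi and J.~Koll\'ar. K\"ahler-Einstein metrics on orbifolds and Einstein metrics on spheres. {\it Comment.\ Math.\ Helv.} {\bf 82} (2007), 877--902.

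\bibitem{HMX} C.~Hacon, J.~M\textsuperscript{c}Kernan, and C.~Xu. ACC for log canonical thresholds. {\it Ann.\ of Math.} {\bf 180} (2014), 523--571.

\bibitem{IF} A.~R.~Iano-Fletcher. Working with weighted complete intersections. {\it Explicit birational geometry of 3-folds}, 101--173. Cambridge (2000).

\bibitem{IP} S.~Ishii and Y.~Prokhorov. Hypersurface exceptional singularities. {\it Internat.\ J.\ Math.} {\bf 12} (2001), 661--687.

\bibitem{JK} J.~Johnson and J.~Koll\'ar. K\"ahler-Einstein metrics on log del Pezzo surfaces in weighted projective 3-spaces. {\it Ann.\ Inst.\ Fourier} {\bf 51} (2001), 69--79.

\bibitem{Kollar} J.~Koll\'ar. Singularities of pairs. {\it Algebraic geometry (Santa Cruz, 1995)}, 221--287. Proc.\ Sympos.\ Pure Math.\ 62, Part 1, Amer.\ Math.\ Soc.\ (1997).

\bibitem{KM} J.~Koll\'ar and S.~Mori. {\it Birational geometry of algebraic varieties.} Cambridge (1998).

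\bibitem{ST} T.~Sano and L.~Tasin. On K-stability of Fano weighted hypersurfaces. arXiv:2111.15209.

\bibitem{Totaro} B.~Totaro. Klt varieties with conjecturally minimal volume. arXiv:2210.11354.

\bibitem{TW} B.~Totaro and C.~Wang. Klt varieties of general type with small volume. {\it Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.} {\bf 24} (2023), 1557--1573.

\end{thebibliography}

\end{document}
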